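\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined
\DeclareMathOperator{\Im}{Im}

\begin{document}
\title[Sparse potential barriers]{Sparse potential barriers: a short proof of the WKB asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Denisov's theorem on the WKB asymptotics and
the a.c. spectrum for the three-dimensional Schr\"odinger operator
with sparse spherical barriers of square summable heights. The radii
of the barriers are only required to satisfy $R_{n+1}/R_n\to\infty$.
\end{abstract} \vspace{1cm}

Let
\begin{equation}
H=-\Delta+V,\quad x\in\mathbb{R}^d,
\end{equation}
where $V$ is real, bounded, and slowly decaying. Much of the work on
the a.c. spectrum of such operators was prompted by a problem of Simon
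\cite{simon}.

{\bf Conjecture.} The a.c. spectrum of $H$ contains $[0,\infty)$ whenever
\[
\int_{\mathbb{R}^d}(1+|x|)^{1-d}\,V^2(x)\,dx<\infty .
\]

This is true for $d=1$ \cite{dk}, and Becker and Yang \cite{by} have
recently disproved it for every $d\geq 2$. So the potential must have
some additional structure. There are positive results when $V$
oscillates \cite{lns,d04,d17} and when its angular gradient is small
\cite{perelman}; see \cite{survey} for a survey. Denisov \cite{d05}
found that sparseness can replace both of these assumptions, and his
theorem is the subject of this paper.

The model is as follows. Let $d=3$, and let the positive numbers $R_n$
satisfy
\begin{equation}
R_{n+1}/R_n\to\infty. \label{sparse}
\end{equation}
Take real measurable functions $v_n$ that vanish outside the layers
$\Sigma_n=\{R_n<|x|<R_n+1\}$, and put
\[
\nu_n=\|v_n\|_\infty,\quad V_n=\sum_{j=1}^n v_j,\quad
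V=\sum_{j=1}^\infty v_j,\quad H_n=-\Delta+V_n .
\]
For comparison, we recall what happens on the half-line. The following
result of Kiselev, Last, and Simon extends a theorem of Pearson
\cite{pearson}. It will not be used in the proof.

\begin{theorem}[\cite{kls}]
Let $\phi\geq0$ be a nonzero bounded function with compact support,
let $a_n\to0$, and assume \eqref{sparse}. On $(0,\infty)$, the
spectrum of $-d^2/dx^2+\sum_n a_n\phi(x-R_n)$ is purely a.c. if
$\sum a_n^2<\infty$, and purely singular continuous otherwise.
\end{theorem}

Return to $\mathbb{R}^3$ and fix $f\in L^2$ with compact support. For
$k=\tau+i\epsilon$ with $\tau,\epsilon>0$, write
\[
\mathcal{R}_n=(H_n-k^2)^{-1},\quad u_n=\mathcal{R}_nf,\quad
\mu_n=f-V_nu_n,\quad E(x)=\frac{e^{ik|x|}}{|x|}.
\]
Then $u_n=(4\pi)^{-1}E*\mu_n$, and $\mu_n$ has compact support. Hence,
for $\theta$ on the unit sphere $\Sigma$, the amplitude of the
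outgoing wave is
\begin{equation}
A_n(f,k,\theta)=\lim_{r\to\infty}\frac{u_n(r\theta)}{E(r\theta)}
=\frac1{4\pi}\int e^{-ik\theta\cdot x}\mu_n(x)\,dx. \label{ampl}
\end{equation}
The free amplitude $A^0(f,k,\theta)$ is the same integral with $f$ in
place of $\mu_n$. Following \cite{d05}, define $\tilde A_n$ by
\[
A_n=WKB_n\,\tilde A_n,\quad
WKB_n(k,\theta)=\exp\left[-\frac1{4\pi}\int
\frac{e^{ik(|x|-\theta\cdot x)}}{|x|}\,V_n(x)\,dx\right].
\]

\begin{theorem}\label{main}
Assume \eqref{sparse}, and let $\|\nu\|_2=(\sum\nu_n^2)^{1/2}\leq M$.
For every interval $I=[a,b]\subset(0,\infty)$, we have
\begin{equation}
|\tilde A_n(f,k,\theta)-A^0(f,k,\theta)|\leq
\|\nu\|_2\exp(C\epsilon^{-q}) \label{asymp}
\end{equation}
for all $n$, all $\theta\in\Sigma$, and all $k=\tau+i\epsilon$ with
$\tau\in I$, $0<\epsilon<1$. Here $q\geq1$ is an absolute constant,
and $C$ depends only on $I$, $M$, $f$, and $\{R_n\}$. Moreover,
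$\sigma_{ac}(H)=[0,\infty)$.
\end{theorem}

In particular, for fixed $k$, the factor $\tilde A_n$ is bounded, and
it tends to $A^0$ as $\|\nu\|_2\to0$, uniformly in $n$ and $\theta$.
These two statements and the equality $\sigma_{ac}(H)=[0,\infty)$ form
the main theorem of \cite{d05}. It was proved there for much sparser
sequences, such as $R_{n+1}>e^{\alpha R_n}$ with $\alpha>1$.

As in \cite{d05}, we add the barriers one at a time. That proof, the
only earlier one we know, needs the asymptotics of the Green function
of $H_n$. It splits the remainder into seven terms and derives a
priori bounds on $A_n$ and on its angular gradient before it turns to
the asymptotics. We need none of these steps. We fix the direction
$\theta$ and follow just two numbers: the amplitude $A_n$ and one
moment $Y_n$ of the source $\mu_n$. A single inequality for
$|A_n|^2+Y_n^2$ then gives \eqref{asymp}. The passage from
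\eqref{asymp} to the a.c. spectrum is a shortened form of the
subharmonicity argument of \cite{killip,d04,d05}.

\begin{proof}[Proof of Theorem \ref{main}]
Constants $C$ may depend on $I$, $M$, $f$, and $\{R_n\}$ only. The
letter $P$ stands for a quantity $C\epsilon^{-q}$ with an absolute
exponent $q$. Both $C$ and $P$ may change from line to line, and
$X\lesssim Y$ means $X\leq PY$. Only finitely many layers can overlap,
so $\|V_n\|_\infty\leq C\|\nu\|_2\leq C$.

Fix $k$ and $\theta$, and let $s(x)=|x|-\theta\cdot x\geq0$. In
spherical coordinates, for $\beta>0$,
\begin{equation}
\int_{|x|=r}e^{-\beta s(x)}\,dS=\frac{2\pi r}{\beta}(1-e^{-2\beta r})
\leq\frac{2\pi r}{\beta}. \label{sphere}
\end{equation}
Put
\[
\kappa_n=\frac1{4\pi}\int e^{-ik\theta\cdot x}v_n(x)E(x)\,dx,\quad
\Phi_n=\kappa_1+\ldots+\kappa_n .
\]
Then $\tilde A_n=e^{\Phi_n}A_n$, and \eqref{sphere} gives
$|\kappa_n|\leq\nu_n/(2\epsilon)$.

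We start with three lemmas. The first is the simplest case of the
Combes--Thomas estimate \cite{ct}.

\begin{lemma}\label{l1}
There is $c\in(0,1/4]$, depending only on $I$, $M$, and $\{R_n\}$,
such that for $\delta=c\epsilon$ and every compactly supported
$h\in L^2$,
\[
\|e^{\delta\theta\cdot x}\mathcal{R}_nh\|_2\lesssim
\|e^{\delta\theta\cdot x}h\|_2 .
\]
\end{lemma}

\begin{proof}
Write $\|w\|_*=\|w\|_2+\|\nabla w\|_2$. We have
$\|\mathcal{R}_n\|\leq(2\tau\epsilon)^{-1}$, and $w=\mathcal{R}_ng$
satisfies $\|\nabla w\|_2^2=(g+(k^2-V_n)w,w)$. Hence
$\|\mathcal{R}_ng\|_*\leq C_1\epsilon^{-1}\|g\|_2$ for all $g\in L^2$,
with some $C_1\geq1$. Take $c=1/(4C_1)$.

The function $\mathcal{R}_nh$ is the convolution of $E$ with a
compactly supported function, so it is $O(e^{-\epsilon|x|})$ at
infinity, together with its derivatives. Thus
$U=e^{\delta\theta\cdot x}\mathcal{R}_nh$ is in the domain of $H_n$,
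and
\[
(H_n-k^2)U=e^{\delta\theta\cdot x}h-2\delta\,\theta\cdot\nabla U+\delta^2U .
\]
It follows that $\|U\|_*\leq C_1\epsilon^{-1}
(\|e^{\delta\theta\cdot x}h\|_2+2\delta\|U\|_*)$. Since
$2C_1\epsilon^{-1}\delta=1/2$, the last term can be absorbed.
\end{proof}

By \eqref{sparse}, there is $m$ such that for all $n>m$ we have
$R_n\geq1$, $R_{n+1}\geq4R_n$, and the supports of $f$ and $V_{n-1}$
lie in the ball $|x|\leq(c/16)^2R_n$. We choose $m$ depending only on
$c$, $f$, and $\{R_n\}$; in particular, it does not depend on
$\epsilon$. Define
\[
W(x)=e^{\epsilon\theta\cdot x+\delta s(x)/2},\quad
Y_n=R_{n+1}^{-1/2}\int(1+|x|)^{1/2}\,W(x)\,|\mu_n(x)|\,dx .
\]
Since $|e^{-ik\theta\cdot x}|\leq W$, formula \eqref{ampl} gives
\begin{equation}
|A_{n-1}|\leq R_n^{1/2}Y_{n-1}. \label{AY}
\end{equation}
The next lemma shows that $Y_{n-1}$ measures how far the wave arriving
at the $n$-th layer is from a spherical wave.

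\begin{lemma}\label{l2}
If $n>m$ and $y\in\Sigma_n$, then
\[
|u_{n-1}(y)-A_{n-1}E(y)|\lesssim Y_{n-1}\,e^{\delta s(y)/2}|E(y)| .
\]
\end{lemma}

\begin{proof}
With $t=|y-x|-|y|+\theta\cdot x$, we have
\begin{equation}
u_{n-1}(y)-A_{n-1}E(y)=\frac{E(y)}{4\pi}\int
\left[\frac{|y|}{|y-x|}e^{ikt}-1\right]
e^{-ik\theta\cdot x}\mu_{n-1}(x)\,dx. \label{far}
\end{equation}
Put $\rho=(|x|/|y|)^{1/2}$ and $S=s(x)+s(y)$. On the support of
$\mu_{n-1}$, we have $\rho\leq c/16$. Let $x',y'$ be the components of
$x,y$ orthogonal to $\theta$. Then
\[
t\,(|y-x|+|y|-\theta\cdot x)=|y-x|^2-(|y|-\theta\cdot x)^2
=|x'|^2+2(\theta\cdot x)s(y)-2x'\cdot y' .
\]
Since $|x'|^2\leq2|x|s(x)$ and $|y'|^2\leq2|y|s(y)$, the right side is
at most $2|x|S+2(|x||y|)^{1/2}S$ in absolute value. The factor
multiplying $t$ is at least $|y|$. Therefore $|t|\leq4\rho S$, and so
$\epsilon|t|\leq\delta S/4$. The bracket in \eqref{far} is now bounded
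in absolute value by
\[
2|k||t|e^{\epsilon|t|}+2\rho^2\leq C\rho(1+S)e^{\delta S/4}
\lesssim\rho\,e^{\delta S/2}.
\]
Substitute this into \eqref{far} and use $\rho\leq(|x|/R_n)^{1/2}$.
\end{proof}

The third lemma describes scattering by one barrier.

\begin{lemma}\label{l3}
If $n>m$ and $|g|\leq e^{\delta s/2}|E|$ on $\Sigma_n$, then
\[
\|Wv_ng\|_1\lesssim\nu_n,\quad
\|WV_n\mathcal{R}_n(v_ng)\|_1\lesssim\nu_n(\nu_n+R_n^{-1}).
\]
\end{lemma}

\begin{proof}
Let $\gamma=\epsilon-\delta$, so that $\delta\leq\gamma<1$. On
$\Sigma_n$, we have $W|g|\leq e^{-\gamma s}/|x|$, and the first bound
follows from \eqref{sphere}. For the second, the Cauchy--Schwarz
inequality and Lemma~\ref{l1} give
\begin{equation}
\|WV_n\mathcal{R}_n(v_ng)\|_1\lesssim
\|e^{-\delta\theta\cdot x}WV_n\|_2\,
\|e^{\delta\theta\cdot x}v_ng\|_2. \label{cs}
\end{equation}
Observe that
\[
e^{-\delta\theta\cdot x}W\leq e^{\gamma|x|-\delta s/2}
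\ \text{ on }\mathbb{R}^3,\quad
e^{\delta\theta\cdot x}|g|\leq|x|^{-1}e^{-\gamma|x|-\delta s/2}
\ \text{ on }\Sigma_n .
\]
So, by \eqref{sphere},
\[
\|e^{-\delta\theta\cdot x}Wv_n\|_2\lesssim\nu_nR_n^{1/2}e^{\gamma R_n},\quad
\|e^{\delta\theta\cdot x}v_ng\|_2\lesssim\nu_nR_n^{-1/2}e^{-\gamma R_n}.
\]
The earlier barriers lie in $|x|\leq R_n/2$, and thus
\[
\|e^{-\delta\theta\cdot x}WV_{n-1}\|_2\leq CR_n^{3/2}e^{\gamma R_n/2}
\lesssim R_n^{-1/2}e^{\gamma R_n}.
\]
Insert the last three bounds into \eqref{cs}.
\end{proof}

We can now derive the recursion. Let $n>m$. The resolvent identity
$u_n=u_{n-1}-\mathcal{R}_n(v_nu_{n-1})$ gives
\[
\mu_n-\mu_{n-1}=-v_nu_{n-1}+V_n\mathcal{R}_n(v_nu_{n-1}).
\]
Write $u_{n-1}=A_{n-1}E+g_n$ on $\Sigma_n$. Then
\begin{equation}
\mu_n-\mu_{n-1}=-A_{n-1}v_nE+D_n, \label{split}
\end{equation}
where
\[
D_n=A_{n-1}V_n\mathcal{R}_n(v_nE)-v_ng_n+V_n\mathcal{R}_n(v_ng_n).
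\]
Apply Lemma \ref{l3} to $E$ and, using Lemma \ref{l2}, to a multiple
of $g_n$. Together with \eqref{AY}, this yields
\[
\|WD_n\|_1\lesssim\nu_n(\nu_n+R_n^{-1})|A_{n-1}|+\nu_nY_{n-1}
\lesssim\nu_n^2|A_{n-1}|+\nu_nY_{n-1}.
\]
Integrating \eqref{split} against $(4\pi)^{-1}e^{-ik\theta\cdot x}$,
we get
\begin{equation}
|A_n-(1-\kappa_n)A_{n-1}|\leq P(\nu_n^2|A_{n-1}|+\nu_nY_{n-1}).
\label{rec1}
\end{equation}
On the support of $\mu_n-\mu_{n-1}$, we have
$1+|x|\leq R_n+2\leq R_{n+1}$. Therefore
$Y_n\leq(R_n/R_{n+1})^{1/2}Y_{n-1}+\|W(\mu_n-\mu_{n-1})\|_1$. By
\eqref{split} and the bounds on $\|Wv_nE\|_1$ and $\|WD_n\|_1$,
\begin{equation}
Y_n\leq\tfrac12Y_{n-1}+P\nu_n(|A_{n-1}|+Y_{n-1}). \label{rec2}
\end{equation}

The pair \eqref{rec1}, \eqref{rec2} resembles an $\ell^2$ perturbation
of a diagonal system with eigenvalues $1$ and $1/2$, as in the
Hartman--Wintner theorem and its discrete version \cite{hw,bl}. We
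treat it directly. Put $Z_n=|A_n|^2+Y_n^2$, and abbreviate
$Y=Y_{n-1}$, $Z=Z_{n-1}$. Squaring the two inequalities and using
$|\kappa_n|\lesssim\nu_n\leq M$, we find
\begin{align*}
|A_n|^2&\leq(1-2\Re\kappa_n)|A_{n-1}|^2+P(\nu_nYZ^{1/2}+\nu_n^2Z),\\
Y_n^2&\leq\tfrac14Y^2+P(\nu_nYZ^{1/2}+\nu_n^2Z).
\end{align*}
Add them and substitute $|A_{n-1}|^2=Z-Y^2$. Since
$|\kappa_n|Y^2\lesssim\nu_nYZ^{1/2}$, the result is
\[
Z_n\leq(1-2\Re\kappa_n)Z-\tfrac34Y^2+P(\nu_nYZ^{1/2}+\nu_n^2Z).
\]
Now use $P\nu_nYZ^{1/2}\leq\frac14Y^2+P^2\nu_n^2Z$ and $1+x\leq e^x$.
We arrive at the key inequality
\begin{equation}
Z_n+\tfrac12Y_{n-1}^2\leq\exp(-2\Re\kappa_n+P_0\nu_n^2)\,Z_{n-1},
\quad n>m, \label{energy}
\end{equation}
with a fixed $P_0\lesssim1$ that does not depend on $n$.

The first $m$ steps are harmless. For $n\leq m$, the function $\mu_n$
is supported in a fixed ball,
$\|\mu_n-f\|_2=\|V_n\mathcal{R}_nf\|_2\lesssim\|\nu\|_2$, and
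$|\Phi_n|\lesssim\|\nu\|_2$. This proves \eqref{asymp} for $n\leq m$
and shows that $|e^{\Phi_m}|^2Z_m\leq e^P$.

After multiplication by
$w_n=\exp(2\Re\Phi_n-P_0\sum_{j\leq n}\nu_j^2)$, inequality
\eqref{energy} becomes
$w_nZ_n+\frac12w_nY_{n-1}^2\leq w_{n-1}Z_{n-1}$, which telescopes.
Since $w_n\geq e^{-P_0M^2}|e^{\Phi_n}|^2$, we obtain
\begin{equation}
\sup_{n\geq m}|\tilde A_n|^2+\sum_{n>m}|e^{\Phi_n}|^2Y_{n-1}^2\leq e^P.
\label{bounded}
\end{equation}
Finally,
$\tilde A_n-\tilde A_{n-1}=e^{\Phi_n}(A_n-e^{-\kappa_n}A_{n-1})$ and
$|e^{-\kappa_n}-1+\kappa_n|\leq e^P\nu_n^2$. By \eqref{rec1},
\eqref{bounded}, and the Cauchy--Schwarz inequality,
\begin{equation}
\sum_{n>m}|\tilde A_n-\tilde A_{n-1}|\leq
e^P\sum_{n>m}\left(\nu_n^2+\nu_n|e^{\Phi_n}|Y_{n-1}\right)
\leq e^P\|\nu\|_2. \label{variation}
\end{equation}
This proves \eqref{asymp}. From now on, $q$ is the exponent in that
estimate.

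\medskip

We turn to the a.c. spectrum. Since $V\to0$ at infinity, Weyl's
theorem gives $\sigma_{ac}(H)\subseteq[0,\infty)$. It remains to show
that $[a^2,b^2]\subseteq\sigma_{ac}(H)$ whenever $0<a<b\leq a+1$. We
use two standard facts.

(a) Two self-adjoint operators whose resolvents differ by a trace
class operator have unitarily equivalent a.c. parts
\cite[Theorem XI.9]{rs3}. This applies to $H$ and $H-V_J$, because the
difference of their resolvents is a product of two Hilbert--Schmidt
operators. So we may replace finitely many $v_j$ by zero.

(b) For a real, bounded, compactly supported potential on
$\mathbb{R}^3$, the resolvent, as a map from $L^2_{\rm comp}$ to
$L^2_{\rm loc}$, continues meromorphically in $k$ and has no poles on
$\mathbb{R}\setminus\{0\}$ \cite[Chapter 3]{dz}. So $\mu_n$ and $A_n$
are analytic in $k$ across $I=[a,b]$.

Let $\sigma_n$ and $\sigma$ be the spectral measures of $f$ for $H_n$
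and $H$, and let $\langle\cdot\rangle$ denote the average over
$\theta\in\Sigma$. For $k\in I$, we have
$\Im(u_n,f)=\Im(u_n,\mu_n)$ and
$\Im E(x)=k\langle e^{-ik\theta\cdot x}\rangle$. Stone's formula then
gives the well-known identity
\begin{equation}
\sigma_n'(k^2)=\pi^{-1}\Im(u_n,f)=4k\,\langle|A_n|^2\rangle.
\label{factor}
\end{equation}

Put $p=q+1$, and map the upper half-plane onto a thin lens over $I$ by
\[
k(\zeta)=a+(b-a)\frac{\zeta^{1/p}}{1+\zeta^{1/p}}.
\]
On the closed half-plane, $\Re k(\zeta)\in I$ and
$0\leq\Im k(\zeta)<1$. The positive half-line is mapped onto $(a,b)$,
while
\begin{equation}
(\Im k(t))^{-1}\leq C(|t|^{1/p}+|t|^{-1/p}),\quad t<0. \label{arc}
\end{equation}
Let $k_0=k(i)$, and take $f$ to be the indicator function of the ball
$|x|<1/b$. Then $A^0(f,k_0,\theta)$ does not depend on $\theta$. It is
not zero, because $\Re e^{-ik_0\theta\cdot x}>0$ on that ball. By (a),
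we can make $\|\nu\|_2$ as small as we wish without changing $M$ or
$\{R_n\}$. In view of \eqref{asymp}, we may therefore assume that
\begin{equation}
|\tilde A_n(f,k_0,\theta)|\geq\tfrac12|A^0(f,k_0,\theta)|>0
\quad\text{for all }n,\theta. \label{lower}
\end{equation}

Next, we average the WKB exponent. Since
$\langle e^{-ik\theta\cdot x}\rangle=\sin(k|x|)/(k|x|)$,
\[
\langle\Phi_n\rangle=\frac1{8\pi ik}\int
\frac{e^{2ik|x|}-1}{|x|^2}V_n(x)\,dx=\frac{ic_n}{k}+O(\epsilon^{-1}),
\quad c_n=\frac1{8\pi}\int\frac{V_n(x)}{|x|^2}\,dx,
\]
where the remainder is uniform in $n$. The numbers $c_n$ may be
unbounded, but they are real. Define
\[
F_n(k)=\bigl\langle\log|e^{ic_n/k}A_n(f,k,\theta)|\bigr\rangle .
\]
For $\epsilon>0$, we have
$F_n=\langle\log|\tilde A_n|\rangle+O(\epsilon^{-1})$. Thus
\eqref{asymp} and \eqref{lower} give
\begin{equation}
F_n(k)\leq C\epsilon^{-q},\quad F_n(k_0)\geq-C. \label{F1}
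\end{equation}
For $k\in I$, we have $|e^{ic_n/k}|=1$, so Jensen's inequality and
\eqref{factor} give
\begin{equation}
2F_n(k)\leq\log\sigma_n'(k^2)+C. \label{F2}
\end{equation}

For each $\theta$, the function $e^{ic_n/k}A_n$ is analytic in a
neighborhood of the closed lens. Apply the mean-value inequality to
the logarithm of its modulus, and then average over $\theta$. Fubini's
theorem applies because the integrand is bounded above for fixed $n$.
We get
\[
F_n(k_0)\leq\frac1\pi\int_{-\infty}^\infty F_n(k(t))\,\frac{dt}{1+t^2}.
\]
Since $q<p$, estimates \eqref{arc} and \eqref{F1} show that the
integral over $t<0$ is at most $C$. For $t>0$, use \eqref{F2} and the
variable $\lambda=k(t)^2$. As $t=((k-a)/(b-k))^p$, we have
$(1+t^2)^{-1}dt=\omega(\lambda)\,d\lambda$ with $\omega$ positive and
bounded on $(a^2,b^2)$. Hence
\begin{equation}
\int_{a^2}^{b^2}\omega(\lambda)\log\sigma_n'(\lambda)\,d\lambda\geq-C
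\quad\text{for all }n. \label{entropy}
\end{equation}

The last step is in the spirit of \cite{dk}. Let $K\subset(a^2,b^2)$
be a compact set of positive Lebesgue measure, and let $T>1$. In
\eqref{entropy}, use $\log x\leq Tx-\log T$ on $K$ and $\log x\leq x$
off $K$. This gives
\[
\log T\int_K\omega\,d\lambda\leq
C+\|\omega\|_\infty\bigl(T\sigma_n(K)+\|f\|_2^2\bigr).
\]
Since $\|V-V_n\|_\infty\to0$, the measures $\sigma_n$ converge weakly
to $\sigma$, and so $\limsup\sigma_n(K)\leq\sigma(K)$. If $\sigma(K)$
were zero, letting first $n\to\infty$ and then $T\to\infty$ would give
a contradiction. Thus $\sigma(K)>0$ for every such $K$.

It follows that $\sigma'>0$ a.e. on $(a^2,b^2)$. Otherwise, we could
choose $K$ inside the set $\{\sigma'=0\}$ and disjoint from a null set
carrying the singular part of $\sigma$. So
$[a^2,b^2]\subseteq\sigma_{ac}(H)$, and the proof is complete.
\end{proof}

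Condition \eqref{sparse} is the same as in the one-dimensional theorem
of \cite{kls}. That the sparseness could be relaxed was anticipated in
\cite{d05}. The gain comes from the bound $|t|\leq4\rho S$ in
Lemma~\ref{l2}. At complex energy, only the part of a layer within
distance of order $(R_n/\epsilon)^{1/2}$ from the ray in the direction
$\theta$ contributes substantially. On such parts, the phase error $t$
is controlled by the ratio of the radii alone.

{\bf Remark.} By \eqref{variation}, the sequence $\tilde A_n$ also
converges as $n\to\infty$. The argument says nothing about the
singular spectrum. In particular, we do not address the separate
theorem of \cite{d05} on the absence of positive eigenvalues.

\end{document}
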